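\documentclass[a4paper,11pt]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{comm}{Comment}[section]

\newcommand{\bP}{\mathbf{P}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\ree}{\mathtt{e}}
\newcommand{\tv}[1]{\lVert #1\rVert_{\mathrm{var}}}

\begin{document}

\title{\textbf{\textsc{A short proof of the Eve classification for CSBP}}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Duquesne and Labb\'e proved that the ancestral frequencies in a continuous state branching population converge almost surely in total variation, and they described the limit for every branching mechanism. We give a short proof of their theorem in full. By averaging over all ways of cutting the set of ancestors into two halves, we reduce the convergence of the frequencies of single ancestors to that of the ratio of two independent branching processes. No cluster measure, Poisson decomposition or Palm formula is needed.
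\end{abstract}

\section{Introduction}

Continuous state branching processes (CSBP), which go back to Ji\v{r}ina \cite{Jir} and Lamperti \cite{Lam}, model the size of a population whose individuals form a continuum. When the ancestors are labelled by the points of an interval $[0,x]$, as in Bertoin and Le Gall \cite{BLG}, disjoint sets of ancestors give rise to independent families, and one may ask: \textit{how is the population eventually shared among the ancestors?} An ancestor whose family takes it all is called an Eve.

The quadratic case was studied by Tribe \cite{Tri} in a spatial setting. Labb\'e \cite{Lab} characterised the existence of an Eve, in the sense of weak convergence, in terms of the genealogy. The complete answer, with convergence in total variation, is the main theorem of Duquesne and Labb\'e \cite{DL}. Later, Foucart and Ma \cite{FM} identified the Eve of a population that is never absorbed as the record of a Poisson process of growth rates. They work within the Poisson construction of \cite{DL}, and they refer to \cite{DL} for the convergence in the cases without an Eve. In this note we prove the whole theorem by a more elementary method.

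We first fix notation and list the classical facts that we use. Throughout, $\Psi$ is a non-linear \textit{branching mechanism}:
$$
\Psi(\lambda)=\alpha\lambda+\beta\lambda^2+\int_{(0,\infty)}\big(e^{-\lambda r}-1+\lambda r\mathbf{1}_{\{r<1\}}\big)\,\pi(dr),
$$
where $\alpha\in\bbR$, $\beta\geq0$, $\int(1\wedge r^2)\,\pi(dr)<\infty$, and $\beta>0$ or $\pi\neq0$. By strict convexity, $\Psi(\lambda)/\lambda$ increases strictly from $\Psi'(0+)\in[-\infty,\infty)$ to a limit $D\in(-\infty,\infty]$. This limit is finite iff $\Psi$ is of \textit{finite variation type}, that is, iff $\beta=0$ and $\int_{(0,1)}r\,\pi(dr)<\infty$. In that case,
\begin{equation}\label{fv}
D\lambda-\Psi(\lambda)=\int_{(0,\infty)}(1-e^{-\lambda r})\,\pi(dr).
\end{equation}
We set $\gamma=\sup\{\lambda\geq0:\Psi(\lambda)\leq0\}\in[0,\infty]$, so that $\Psi<0$ on $(0,\gamma)$ and $\Psi>0$ on $(\gamma,\infty)$.

For $z\in(0,\infty)$, a CSBP$(\Psi,z)$ is a cadlag Markov process $X$ on $[0,\infty]$, started from $z$, for which $0$ and $\infty$ are absorbing and whose transitions are given by
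\begin{equation}\label{udef}
\bE\big[e^{-\lambda X_t}\big]=e^{-z\,u(t,\lambda)},\qquad \partial_tu(t,\lambda)=-\Psi(u(t,\lambda)),\qquad u(0,\lambda)=\lambda>0 .
\end{equation}
A sum of independent CSBP$(\Psi)$ is a CSBP$(\Psi)$. The \textit{absorption time} of $X$ is the infimum of the times $t$ such that $X_t$ or $X_{t-}$ lies in $\{0,\infty\}$. We fix $x\in(0,\infty)$ and a CSBP$(\Psi,x)$ denoted by $Z$, with absorption time $\zeta$, and we put
$$
A=\{\zeta<\infty\},\qquad B=\{\zeta=\infty\,;\,Z_t\to\infty\},\qquad C=\{\zeta=\infty\,;\,Z_t\to0\}.
$$
Almost surely one of these events occurs, and the following holds for every value of $x$ (see Grey \cite{G74}, Bingham \cite{Bin}, Kyprianou \cite[Chapter 12]{Kyp} and, for the sample paths, \cite{CLU}).
\begin{itemize}
\item[(A)] $\bP(\zeta=t)=0$ for every finite $t$. Almost surely on $A$, $Z_t=Z_{\zeta-}\in\{0,\infty\}$ for all $t\geq\zeta$.
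\item[(B)] $\bP(B)>0$ iff $\gamma>0$ and $\int_{0+}d\lambda/|\Psi(\lambda)|=\infty$. In that case, $\bP(B)=1-e^{-\gamma x}$.
\item[(C)] $\bP(C)>0$ iff $\gamma<\infty$ and $\int^\infty d\lambda/\Psi(\lambda)=\infty$. In that case, $\bP(C)=e^{-\gamma x}$.
\end{itemize}

We next describe the population. Let $\ell$ be Lebesgue measure on $[0,x]$. For $n\geq1$, let $\cI_n$ be the partition of $[0,x]$ into $[0,x2^{-n}]$ and the intervals $(kx2^{-n},(k+1)x2^{-n}]$, $1\leq k<2^n$. The right endpoints of these intervals are called \textit{dyadic points}, and a union of intervals of some $\cI_n$ is called a \textit{dyadic set}.

\begin{definition}\label{freq}
A \textit{frequency process} of $Z$ is a family $(M_t)_{0\leq t<\zeta}$ of random probability measures on $[0,x]$ with the following property. For every $n$, there are independent CSBP$(\Psi,x2^{-n})$, denoted by $Z^I$, $I\in\cI_n$, such that almost surely
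\begin{equation}\label{Mdef}
M_t(I)=Z^I_t/Z_t\qquad\textrm{for all $I\in\cI_n$ and all $t<\zeta$.}
\end{equation}
\end{definition}

The process considered in \cite{DL} satisfies (\ref{Mdef}) for every finite Borel partition, by its definition, so it is a frequency process. We use no other property of it. For completeness, a direct construction of a frequency process is given in Remark \ref{exist}. We write $\tv{\mu-\nu}=\sup_F|\mu(F)-\nu(F)|$, where $F$ ranges over the Borel sets, and we adopt the vocabulary of \cite{DL}.

\begin{definition}\label{eve}
Suppose that $\tv{M_t-M_\infty}\to0$ as $t\uparrow\zeta$, for a probability measure
\begin{equation}\label{form}
M_\infty=a\,\ell+\sum_{y\in S}M_\infty(\{y\})\,\delta_y ,
\end{equation}
where $S$ is the set of atoms of $M_\infty$. The points of $S$ are the \textit{settlers}. There is \textit{dust} if $a>0$, and there is an \textit{Eve} if $M_\infty$ is a Dirac mass $\delta_\ree$. If $\zeta<\infty$, the process is continued by its left limit at $\zeta$, as is the process of \cite{DL}: thus $M_t=M_\infty$ for $t\geq\zeta$. There is an \textit{Eve in finite time} if $M_t=\delta_\ree$ for all large $t$.
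\end{definition}

Here is the main theorem of \cite{DL} (Theorem 2 of the arXiv version).

\begin{theorem}[Duquesne and Labb\'e]\label{main}
Let $M$ be a frequency process of $Z$. Almost surely, $M_t$ converges in total variation, as $t\uparrow\zeta$ and hence as $t\to\infty$, to a measure $M_\infty$ of the form (\ref{form}), which is described as follows.
\begin{itemize}
\item[(i)] On $A$, there is an Eve in finite time.
\item[(ii)] On $B$, there is no dust, and:
\begin{itemize}
\item[(ii-a)] when $\Psi'(0+)=-\infty$, there is an Eve;
\item[(ii-b)] when $\Psi'(0+)\in(-\infty,0)$ and $\gamma<\infty$, the law of $\#S$ given $B$ is the Poisson law of mean $x\gamma$ conditioned to be positive;
\item[(ii-c)] when $\Psi'(0+)\in(-\infty,0)$ and $\gamma=\infty$, the set $S$ is dense in $[0,x]$.
\end{itemize}
\item[(iii)] On $C$:
\begin{itemize}
\item[(iii-a)] when $\Psi$ is of infinite variation type, there is an Eve;
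\item[(iii-b)] when $\Psi$ is of finite variation type, there are three cases:
\begin{itemize}
\item[(1)] if $\pi((0,1))<\infty$, there is dust, and the law of $\#S$ given $C$ is the Poisson law of mean $\frac{x}{D}\int_{(0,\infty)}e^{-\gamma r}\pi(dr)$;
\item[(2)] if $\pi((0,1))=\infty$ and $\int_{(0,1)}r\log(1/r)\,\pi(dr)<\infty$, there is dust and $S$ is dense in $[0,x]$;
\item[(3)] if $\int_{(0,1)}r\log(1/r)\,\pi(dr)=\infty$, there is no dust and $S$ is dense in $[0,x]$.
\end{itemize}
\end{itemize}
\end{itemize}
\end{theorem}

Let us explain where the difficulty lies. For a fixed dyadic set $H$, the frequency $M_t(H)$ involves only two independent CSBP, and its limit can be read from Grey's martingales. This yields weak convergence, which says nothing about the frequency of a single ancestor: think of $\delta_{x/t}$. To follow single ancestors, \cite{DL} builds a cluster measure and two Poisson decompositions, one for each variation type. The convergence of the atoms is then derived from them by truncation arguments, and the existence of an Eve on $B$ and $C$ comes from a Palm computation for two sampled individuals.

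We replace all of this by one observation (Lemma \ref{half}). If a signed measure has total mass zero, then its value on an interval of $\cI_n$ is at most twice its mean absolute value on the sets made of half of the intervals of $\cI_n$. The constant does not depend on $n$, and the frequencies of all these halves have the same law as that of $[0,x/2]$. So the convergence of $M_t([0,x/2])$ controls that of all the atoms, uniformly, and the argument is the same in every case of the theorem.

In Section \ref{constr} we construct $M_\infty$ and prove that the atoms converge. In Section \ref{proofsec} we identify $M_\infty$ and deduce Theorem \ref{main}. Ideas taken from earlier work are credited in Comments \ref{c1}, \ref{c2} and \ref{c3}; no result of \cite{DL} or \cite{FM} is used.

\section{Construction of $M_\infty$.}\label{constr}

\subsection{Preliminaries on Grey martingales.}\label{greysec}

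The events $B$ and $C$ are handled together. From now on, $K$ stands for either of them, provided that it has positive probability. We attach to it an interval $J=(j_-,j_+)$ and a slope $\sigma$:
$$
\begin{array}{lll}
\textrm{if $K=B$,}\quad & J=(0,\gamma),\quad & \sigma=\Psi'(0+)\in[-\infty,0)\,;\\[1mm]
\textrm{if $K=C$,} & J=(\gamma,\infty), & \sigma=D\in(0,\infty]\,.
\end{array}
$$
Cases (\textit{ii-a}) and (\textit{iii-a}) are those where $\sigma$ is infinite. By (B) and (C),
\begin{equation}\label{PK}
\bP(K)=e^{-xj_-}-e^{-xj_+}.
\end{equation}

The integral of $1/\Psi$ diverges at both ends of $J$. At the end $\gamma$, this is because $\Psi(\lambda)=O(|\lambda-\gamma|)$ if $\gamma<\infty$, and $\Psi(\lambda)=O(\lambda)$ if $\gamma=\infty$. At the other end, it is (B) or (C). Hence a primitive $G$ of $1/\Psi$ on $J$ is a monotone bijection from $J$ onto $\bbR$, and the differential equation in (\ref{udef}) gives
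\begin{equation}\label{Gu}
G(u(t,\lambda))=G(\lambda)-t,\qquad\lambda\in J,\ t\geq0 .
\end{equation}
For $\theta\in J$, $t\geq0$ and $c>0$, we set
\begin{equation}\label{phidef}
\lambda^\theta_t=G^{-1}\big(G(\theta)+t\big)\qquad\textrm{and}\qquad\phi_\theta(c)=G^{-1}\big(G(\theta)+\sigma^{-1}\log c\big),
\end{equation}
where $\sigma^{-1}=0$ if $\sigma$ is infinite. Note that $\lambda^\theta_t$ increases with $\theta$. As $t\to\infty$, it tends to $0$ if $K=B$ and to $\infty$ if $K=C$. If $\sigma$ is infinite, $\phi_\theta$ is the constant $\theta$. Otherwise, $\phi_\theta$ is an increasing bijection from $(0,\infty)$ onto $J$.

\begin{lemma}\label{grey}
Let $X$ be a CSBP$(\Psi,z)$ and let $\theta\in J$. Then $W^\theta(X):=\lim_{t\to\infty}\lambda^\theta_tX_t$ exists a.s.~in $[0,\infty]$, and $\bE[e^{-cW^\theta(X)}]=e^{-z\phi_\theta(c)}$ for all $c>0$.
\end{lemma}

\begin{proof}
Write $\lambda_t=\lambda_t^\theta$. By (\ref{Gu}), $u(s,\lambda_{t+s})=\lambda_t$. So $\exp(-\lambda_tX_t)$ is a bounded cadlag martingale, and it converges a.s. For large $t$ we have $c\lambda_t\in J$, and by (\ref{Gu}) again,
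$$
G\big(u(t,c\lambda_t)\big)-G(\theta)=G(c\lambda_t)-G(\lambda_t)=\int_1^c\frac{r\lambda_t}{\Psi(r\lambda_t)}\,\frac{dr}{r}\;\xrightarrow[t\to\infty]{}\;\sigma^{-1}\log c .
$$
Therefore $\bE[e^{-c\lambda_tX_t}]=e^{-zu(t,c\lambda_t)}$ tends to $e^{-z\phi_\theta(c)}$.
\end{proof}

\subsection{The frequency of a dyadic set.}

Summing (\ref{Mdef}) over $I\in\cI_n$ shows that the two CSBP $Z$ and $\sum_IZ^I$ agree before $\zeta$, hence at all times by (A). So, for any dyadic set $H$ with $0<\ell(H)<x$, there are independent CSBP $X$ and $X'$, started from $\ell(H)$ and $x-\ell(H)$, such that
\begin{equation}\label{two}
Z=X+X'\qquad\textrm{and}\qquad M_t(H)=\frac{X_t}{X_t+X'_t},\quad t<\zeta .
\end{equation}
In particular,
\begin{equation}\label{exch}
\textrm{the joint law of $\zeta$ and $(M_t(H))_{t<\zeta}$ depends only on $\ell(H)$.}
\end{equation}

\begin{lemma}\label{ratio}
For every dyadic set $H$, the limit $L(H):=\lim_{t\uparrow\zeta}M_t(H)$ exists a.s. More precisely, in the setting of (\ref{two}), the following holds a.s.
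\begin{itemize}
\item[(a)] On $A$, $L(H)\in\{0,1\}$.
\item[(b)] If $\sigma$ is finite and $\theta\in J$, then $K=\{0<W^\theta(Z)<\infty\}$, and $L(H)=W^\theta(X)/W^\theta(Z)$ on $K$.
\item[(c)] If $\sigma$ is infinite, then $L(H)\in\{0,1\}$ on $K$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) By (A) and independence, $X$ and $X'$ are a.s.~not absorbed at the same finite time. We work on $A$. If $Z_{\zeta-}=0$, both are absorbed at $0$ by time $\zeta$, so one of them vanishes on a left neighbourhood of $\zeta$. If $Z_{\zeta-}=\infty$, at least one of $X_{\zeta-}$ and $X'_{\zeta-}$ is infinite. Only one is, since otherwise $X$ and $X'$, which are finite before $\zeta$, would both be absorbed at time $\zeta$. In either case, the ratio in (\ref{two}) tends to $0$ or $1$.

For (b) and (c), we observe that
\begin{equation}\label{incl}
\big\{W^\theta(Z)<\infty\,;\,W^{\theta'}(Z)>0\big\}\subset K,\qquad\theta,\theta'\in J .
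\end{equation}
Indeed, on this event $Z$ is absorbed neither at $\infty$ nor at $0$. Moreover, $Z_t\to\infty$ if $\lambda_t^{\theta'}\to0$, and $Z_t\to0$ if $\lambda^\theta_t\to\infty$.

(b) Letting $c\to0$ and $c\to\infty$ in Lemma \ref{grey} gives $\bP(0<W^\theta(Z)<\infty)=e^{-xj_-}-e^{-xj_+}$. By (\ref{PK}) and (\ref{incl}), this event is a.s.~equal to $K$. On it, $M_t(H)=\lambda^\theta_tX_t/(\lambda^\theta_tZ_t)$ has the stated limit.

(c) Let $Y$ be one of $X,X',Z$, and let $z=Y_0$. Since $\phi_\theta\equiv\theta$, Lemma \ref{grey} shows that $W^\theta(Y)$ equals $0$ with probability $e^{-z\theta}$ and equals $\infty$ otherwise. Set
$$
\Theta(Y)=\inf\{\theta\in J\cap\bbQ:W^\theta(Y)=\infty\},\qquad\textrm{with $\inf\emptyset=j_+$.}
$$
Since $W^\theta(Y)$ is non-decreasing in $\theta\in J\cap\bbQ$, it equals $0$ for $\theta<\Theta(Y)$ and $\infty$ for $\theta>\Theta(Y)$. Thus $\bP(\Theta(Y)>\theta)\leq e^{-z\theta}\leq\bP(\Theta(Y)\geq\theta)$ on $J\cap\bbQ$. As $e^{-z\theta}$ is continuous in $\theta$, the three terms are equal on the whole of $J$. Consequently, the law of $\Theta(Y)$ has no atom in $J$, and $\bP(\Theta(Z)\in J)=\bP(K)$ by (\ref{PK}). By (\ref{incl}), we get $K=\{\Theta(Z)\in J\}$ a.s.

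Now $\Theta(Z)=\Theta(X)\wedge\Theta(X')$, and the independent variables $\Theta(X)$ and $\Theta(X')$ a.s.~do not take a common value in $J$. So they differ a.s.~on $K$. For a rational $\theta$ strictly between them, one of $\lambda^\theta_tX_t$ and $\lambda^\theta_tX'_t$ tends to $0$ and the other tends to $\infty$. This proves (c).
\end{proof}

\begin{comm}\label{c1}
The martingale of Lemma \ref{grey} is due to Grey \cite{G74}, and the exponent $\phi_\theta$ appears in \cite{DL} for finite $\sigma$. The absence of ties between absorption times is used in \cite{DL} for clusters. The threshold $\Theta$ is a form of the non-linear normalisation of Grey \cite{G77} for branching processes with infinite mean, which Foucart and Ma \cite{FM} adapted to CSBP. Here these ideas are applied to two processes only.
\end{comm}

\subsection{Convergence of the atoms.}\label{atomsec}

Almost surely, $L$ is defined and additive on the countable algebra of dyadic sets. The variables $L(I)$, $I\in\cI_n$, sum to $1$ and have the same law by (\ref{exch}), so they have mean $2^{-n}$. Hence $L((q,q+x2^{-n}])$ decreases a.s.~to $0$ for every dyadic point $q<x$. The non-decreasing function $q\mapsto L([0,q])$ is therefore right-continuous on the dyadic points, and it extends to the distribution function of a random probability measure $M_\infty$ on $[0,x]$. Thus, a.s.,
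\begin{equation}\label{weak}
\lim_{t\uparrow\zeta}M_t(H)=M_\infty(H)\qquad\textrm{for every dyadic set $H$.}
\end{equation}

To pass from dyadic sets to points, we use the following deterministic inequality. Let $\cH_n$ be the family of all unions of exactly $2^{n-1}$ intervals of $\cI_n$.

\begin{lemma}\label{half}
Let $\mu$ be a finite signed measure on $[0,x]$ with total mass $0$. Then, for every $I\in\cI_n$,
$$
|\mu(I)|\leq\frac{2}{\#\cH_n}\sum_{H\in\cH_n}|\mu(H)| .
$$
\end{lemma}

\begin{proof}
Pick $H$ uniformly among the sets of $\cH_n$ that contain $I$. Each other interval of $\cI_n$ lies in $H$ with probability $p=(2^{n-1}-1)/(2^n-1)<1/2$. So the mean of $\mu(H)$ is $\mu(I)+p\,\mu(I^c)=(1-p)\mu(I)$, and $|\mu(I)|$ is at most twice the mean of $|\mu(H)|$. The latter equals the mean over the whole of $\cH_n$, because $H\mapsto H^c$ preserves $|\mu(H)|$ and exchanges the sets that contain $I$ with those that do not.
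\end{proof}

\begin{proposition}\label{atoms}
Almost surely, $\ \sup_{y\in[0,x]}\big|M_t(\{y\})-M_\infty(\{y\})\big|\to0$ as $t\uparrow\zeta$.
\end{proposition}

\begin{proof}
The times $\tau_k=k\wedge(\zeta-1/k)_+$ are smaller than $\zeta$ and increase to $\zeta$. For a dyadic set $H$, put
$$
\Delta_k(H)=\sup_{\tau_k<t<\zeta}|M_t(H)-M_\infty(H)|,\qquad\textrm{and let}\qquad U_k=\liminf_{n\to\infty}\,\max_{I\in\cI_n}\Delta_k(I).
$$
These are random variables, since $t\mapsto M_t(H)$ is right-continuous. Lemma \ref{half}, applied to $M_t-M_\infty$ for each $t$, gives
$$
\max_{I\in\cI_n}\Delta_k(I)\leq\frac{2}{\#\cH_n}\sum_{H\in\cH_n}\Delta_k(H).
$$
By (\ref{exch}) and (\ref{weak}), every term of the sum has the law of $\Delta_k([0,x/2])$. So Fatou's lemma yields
$$
\bE[U_k]\leq2\,\bE\big[\Delta_k([0,x/2])\big].
$$
The right-hand side tends to $0$ as $k\to\infty$, by (\ref{weak}) and bounded convergence. Since $U_k$ is non-increasing in $k$, it tends to $0$ a.s. Finally, for any $y\in[0,x]$, the intervals $I_n\in\cI_n$ that contain $y$ decrease to $\{y\}$. Hence, for all $t\in(\tau_k,\zeta)$,
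\[
|M_t(\{y\})-M_\infty(\{y\})|=\lim_{n\to\infty}|M_t(I_n)-M_\infty(I_n)|\leq U_k .\qedhere
\]
\end{proof}

\begin{comm}\label{c2}
Lemma \ref{half} is an elementary relative of the maximal inequalities for exchangeable random vectors. See Pruss \cite{Pru}, where all partial sums are controlled by the sum of the first half of the terms.
\end{comm}

\begin{remark}\label{exist}
Although this is not needed for Theorem \ref{main}, the argument leading to (\ref{weak}) also shows that frequency processes exist. Kolmogorov's extension theorem provides CSBP $Z^I$, $I\in\bigcup_n\cI_n$, independent within each $\cI_n$, such that $Z^I$ is the sum of the processes attached to the two halves of $I$. Let $Z=\sum_{I\in\cI_1}Z^I$. If $X$ is a CSBP$(\Psi,z)$, then $1-\exp(-u(T-t,1)X_t)$, $t\leq T$, is a nonnegative martingale with mean at most $z\,u(T,1)$. By the maximal inequality, $\sup_{t\leq T}X_t\to0$ in probability as $z\to0$. Hence a.s., for all $t$ and all dyadic points $q<x$, the value at time $t$ of the process attached to $(q,q+x2^{-n}]$ decreases to $0$ as $n\to\infty$. So (\ref{Mdef}) defines a probability measure $M_t$ for all $t<\zeta$ at once.
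\end{remark}

\section{Proof of Theorem \ref{main}.}\label{proofsec}

\subsection{Results on the limiting subordinator.}

In this subsection and the next one, $\sigma$ is finite. We fix $\theta\in J$ and we write $\phi$, $\lambda_t$, $W$ for $\phi_\theta$, $\lambda^\theta_t$, $W^\theta$. By Lemma \ref{grey}, $e^{-z\phi}$ is a Laplace transform for every $z>0$. Since $\phi(0+)=j_-$, the L\'evy--Khintchine formula reads
\begin{equation}\label{LK}
\phi(c)=j_-+b\,c+\int_{(0,\infty)}(1-e^{-cr})\,\varrho(dr),
\end{equation}
with a L\'evy measure $\varrho$ and a drift $b=\lim_{c\to\infty}\phi(c)/c=\lim_{c\to\infty}\phi'(c)\in[0,\infty)$.

\begin{lemma}\label{char}
If $K=B$, then $b=0$ and $\varrho((0,\infty))=\gamma$. If $K=C$, then
$$
\varrho((0,\infty))=\frac1D\int_{(0,\infty)}e^{-\gamma r}\pi(dr),\qquad\textrm{and}\qquad b>0\iff\int_{(0,1)}r\log(1/r)\,\pi(dr)<\infty .
$$
\end{lemma}

\begin{proof}
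Differentiating (\ref{phidef}) gives
\begin{equation}\label{ode}
c\,\phi'(c)=\Psi(\phi(c))/\sigma .
\end{equation}
Let $K=B$. The function $h(w)=\Psi(w)/(\sigma w)$ decreases strictly on $J$, from $h(0+)=1$. For $c\geq1$ we have $\phi(c)\geq\theta$, so (\ref{ode}) implies $\phi'(c)\leq h(\theta)\phi(c)/c$. In the limit, $b\leq h(\theta)b$, which forces $b=0$. Then $\varrho((0,\infty))=\phi(\infty)=\gamma$.

Let $K=C$, so that $\sigma=D$. We compute $\phi(c)-c\phi'(c)$ from (\ref{LK}) on the one hand, and from (\ref{ode}) and (\ref{fv}) on the other:
$$
\gamma+\int\big(1-e^{-cr}-cre^{-cr}\big)\,\varrho(dr)=\frac1D\int\big(1-e^{-r\phi(c)}\big)\,\pi(dr).
$$
Both integrands increase to $1$ as $c\to\infty$, so $\gamma+\varrho((0,\infty))=\pi((0,\infty))/D$. As $\Psi(\gamma)=0$, (\ref{fv}) gives $\gamma=D^{-1}\int(1-e^{-\gamma r})\,\pi(dr)$, and the first claim follows by subtraction. Next, by (\ref{phidef}),
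$$
\log\frac{\theta c}{\phi(c)}=\int_\theta^{\phi(c)}\Big(\frac{D}{\Psi(w)}-\frac1w\Big)\,dw=\int_\theta^{\phi(c)}\frac{Dw-\Psi(w)}{w\,\Psi(w)}\,dw .
$$
Let $c\to\infty$. Since $\Psi(w)\sim Dw$ at infinity, we see that $b>0$ iff the integral
$$
\int_1^\infty\frac{Dw-\Psi(w)}{w^2}\,dw=\int_{(0,\infty)}\Big(r\int_r^\infty\frac{1-e^{-s}}{s^2}\,ds\Big)\,\pi(dr)
$$
is finite. The function in brackets is bounded by $1$ and is equivalent to $r\log(1/r)$ as $r\to0$, which proves the second claim.
\end{proof}

\subsection{Proof of Theorem \ref{main} (\textit{ii-b}), (\textit{ii-c}) and (\textit{iii-b}).}

\paragraph{The law of the limit.}
Let $(V_y)_{y\in[0,x]}$ be a subordinator with drift $b$, L\'evy measure $\varrho$ and no killing. We claim that
\begin{equation}\label{law}
\textrm{the law of $W(Z)M_\infty$ given $K$ is that of the Stieltjes measure $dV$ given $V_x>0$.}
\end{equation}
It is enough to compare the joint laws of the masses of the intervals $I\in\cI_n$, for each $n$. The variables $W(Z^I)$ are independent and their sum is $W(Z)$. Given that they are all finite, they remain independent, with Laplace transforms $\exp(-\ell(I)(\phi-j_-))$ by Lemma \ref{grey}; that is, they are distributed as the increments of $V$. By Lemma \ref{ratio} (b), $K$ is a.s.~the event that they are all finite with a positive sum, and $W(Z)M_\infty(I)=W(Z^I)$ on $K$. This proves (\ref{law}).

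Thus, a.s.~on $K$, $M_\infty$ has the form (\ref{form}) with $a=b/W(Z)$, and the settlers are distributed as the jump times of $V$ given $V_x>0$. Without the conditioning, the number of jumps of $V$ is Poisson with mean $x\varrho((0,\infty))$ if $\varrho$ is finite, and the jump times are a.s.~dense in $[0,x]$ otherwise. We now apply Lemma \ref{char}.
\begin{itemize}
\item If $K=B$, then $b=0$ and $\varrho((0,\infty))=\gamma$, and $V_x>0$ means that $V$ has at least one jump. This gives the descriptions in (\textit{ii-b}) and (\textit{ii-c}).
\item If $K=C$, then $\phi(\infty)=\infty$, so $V_x>0$ a.s.~and the conditioning has no effect. The measure $\varrho$ is finite iff $\pi((0,1))<\infty$, a condition which implies $\int_{(0,1)}r\log(1/r)\,\pi(dr)<\infty$. This gives the three descriptions in (\textit{iii-b}).
\end{itemize}

\paragraph{Convergence in total variation.}
We first check that, a.s.~on $K$, there are numbers $a_t\geq0$ such that $M_t\geq a_t\ell$ for all $t$ and $a_t\to a$. If $K=B$, we take $a_t=0$. If $K=C$, the bound $\Psi(\lambda)\leq D\lambda$ and (\ref{udef}) give $u(t,\lambda)\geq\lambda e^{-Dt}$. So for every $I\in\bigcup_n\cI_n$,
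$$
\bE\big[\exp\big(-\lambda(Z^I_t-e^{-Dt}\ell(I))\big)\big]\leq1\qquad\textrm{for all $\lambda>0$.}
$$
Letting $\lambda\to\infty$, we get $Z^I_t\geq e^{-Dt}\ell(I)$ a.s., and this holds for all $t$ at once by right-continuity. By the monotone class theorem, $M_t\geq a_t\ell$ with $a_t=e^{-Dt}/Z_t$. Since $\lambda_t=\phi(e^{Dt})$ by (\ref{phidef}),
$$
a_t=\frac{e^{-Dt}\phi(e^{Dt})}{\lambda_tZ_t}\;\xrightarrow[t\to\infty]{}\;\frac{b}{W(Z)}=a .
$$

As $\ell(S)=0$, we have $M_t\geq a_t\ell+\sum_{y\in S}M_t(\{y\})\delta_y$. Since $M_t$ and $M_\infty$ both have mass $1$,
$$
\tv{M_t-M_\infty}=\sup_F\big(M_\infty(F)-M_t(F)\big)\leq x\,|a-a_t|+\sum_{y\in S}\big(M_\infty(\{y\})-M_t(\{y\})\big)_+ .
$$
Each term of the sum tends to $0$ by Proposition \ref{atoms} and is at most $M_\infty(\{y\})$. By dominated convergence, $\tv{M_t-M_\infty}\to0$ a.s.~on $K$. \qed

\begin{comm}\label{c3}
The values in Lemma \ref{char}, and the integral used to decide whether $b>0$, are those found in \cite{DL}. Identity (\ref{ode}) shortens the other computations, and allowing $j_->0$ avoids a reduction to the sub-critical case. The final step is Scheff\'e's argument, which is also used in \cite{DL}.
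\end{comm}

\subsection{Proof of Theorem \ref{main} (\textit{i}), (\textit{ii-a}) and (\textit{iii-a}).}

We work either on $A$, or on $K$ with $\sigma$ infinite. By Lemma \ref{ratio} (a) and (c), the distribution function of $M_\infty$ a.s.~takes only the values $0$ and $1$. So $M_\infty=\delta_\ree$ for some $\ree\in[0,x]$, and Proposition \ref{atoms} gives
$$
\tv{M_t-\delta_\ree}=1-M_t(\{\ree\})\;\longrightarrow\;0\qquad\textrm{as $t\uparrow\zeta$.}
$$
Thus there is an Eve. On $A$, we have $M_t=\delta_\ree$ for all $t\geq\zeta$, so there is an Eve in finite time. This completes the proof of Theorem \ref{main}. \qed

\begin{thebibliography}{99}

\bibitem{BLG} J.~Bertoin and J.-F.~Le Gall. The Bolthausen--Sznitman coalescent and the genealogy of continuous-state branching processes. \textit{Probab. Theory Related Fields} 117 (2000), 249--266.

\bibitem{Bin} N.~H.~Bingham. Continuous branching processes and spectral positivity. \textit{Stochastic Process. Appl.} 4 (1976), 217--242.

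\bibitem{CLU} M.~E.~Caballero, A.~Lambert and G.~Uribe Bravo. Proof(s) of the Lamperti representation of continuous-state branching processes. \textit{Probab. Surv.} 6 (2009), 62--89.

\bibitem{DL} T.~Duquesne and C.~Labb\'e. On the Eve property for CSBP. \textit{Electron. J. Probab.} 19 (2014), no.~6, 1--31. arXiv:1305.6502.

\bibitem{FM} C.~Foucart and C.~Ma. Continuous-state branching processes, extremal processes and super-individuals. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019), 1061--1086.

\bibitem{G74} D.~R.~Grey. Asymptotic behaviour of continuous time, continuous state-space branching processes. \textit{J. Appl. Probab.} 11 (1974), 669--677.

\bibitem{G77} D.~R.~Grey. Almost sure convergence in Markov branching processes with infinite mean. \textit{J. Appl. Probab.} 14 (1977), 702--716.

\bibitem{Jir} M.~Ji\v{r}ina. Stochastic branching processes with continuous state space. \textit{Czechoslovak Math. J.} 8 (1958), 292--313.

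\bibitem{Kyp} A.~E.~Kyprianou. \textit{Fluctuations of L\'evy Processes with Applications}, 2nd edition. Springer, 2014.

\bibitem{Lab} C.~Labb\'e. Genealogy of flows of continuous-state branching processes via flows of partitions and the Eve property. \textit{Ann. Inst. H. Poincar\'e Probab. Statist.} 50 (2014), 732--769.

\bibitem{Lam} J.~Lamperti. Continuous state branching processes. \textit{Bull. Amer. Math. Soc.} 73 (1967), 382--386.

\bibitem{Pru} A.~R.~Pruss. A maximal inequality for partial sums of finite exchangeable sequences of random variables. \textit{Proc. Amer. Math. Soc.} 126 (1998), 1811--1819.

\bibitem{Tri} R.~Tribe. The behavior of superprocesses near extinction. \textit{Ann. Probab.} 20 (1992), 286--311.

\end{thebibliography}

\end{document}
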